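# A short proof that covering is decidable at levels 1/2, 1 and 3/2 of group-based concatenation hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place and Zeitoun proved that if a basis of group languages has decidable separation, then levels 1/2, 1 and 3/2 of its concatenation hierarchy have decidable covering and separation. We give a short, self-contained proof of the full theorem. We work with a single finite group and give algorithms that are never told which group it is. Each algorithm adds ε-transitions to an automaton and then tests reachability. Beyond textbook automata theory, we use only Higman's lemma and Ramsey's theorem for triangles.

## 1. Introduction

Fix a finite alphabet $A$. A *group language* is a language recognized by a morphism from $A^*$ to a finite group. A *group basis* is a Boolean algebra $\mathcal C$ of group languages closed under the quotients $L\mapsto u^{-1}L$ and $L\mapsto Lu^{-1}$.

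For a class $\mathcal D$, let $\mathrm{Bool}(\mathcal D)$ be its Boolean closure. Let $\mathrm{Pol}(\mathcal D)$ be its closure under union and the marked concatenations $K,K'\mapsto KaK'$, for $a\in A$. *Levels 1/2, 1 and 3/2 over $\mathcal C$* are the classes
$$\mathrm{Pol}(\mathcal C),\qquad \mathrm{Bool}(\mathrm{Pol}(\mathcal C)),\qquad \mathrm{Pol}(\mathrm{Bool}(\mathrm{Pol}(\mathcal C))).$$

An *instance* is a list $(L_0;L_1,\dots,L_k)$ of regular languages. A *cover* of $L_0$ is a finite family of languages whose union contains $L_0$. It is *separating* if each member is disjoint from at least one of $L_1,\dots,L_k$. The instance is *coverable* in $\mathcal D$ if it has a separating cover by languages of $\mathcal D$, and the *covering problem* asks whether this holds.

All our classes are closed under finite union. The case $k=1$ is therefore the *separation problem*: does some $K\in\mathcal D$ contain $L_0$ and avoid $L_1$?

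**Theorem 1** (Place and Zeitoun [10]). *Let $\mathcal C$ be a group basis with decidable separation. Then covering and separation are decidable at levels 1/2, 1 and 3/2 over $\mathcal C$.*

### Previous proofs

The proof in [10] uses the theory of rating maps and optimal imprints [9], extended to nested rating maps that are not multiplicative. At level 1 it imports two general results on Boolean closure from [11]. At level 3/2 it applies the main theorem of Place's paper [7] on finite bases.

Place and Zeitoun later gave a direct treatment of level 1 using automata [12]. It yields a polynomial-time reduction for separation, and also handles bases extended by $\{\varepsilon\}$. Their recent paper [13] cites [10, 12] for level 1. For level 3/2, I know of no proof of Theorem 1 other than that of [10].

The preprint [1] announces that $\mathrm{Pol}$ preserves decidability of separation for positive varieties. That statement does not address covering, level 1, or bases that are not varieties, and we do not use it.

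### What is new

The contribution is the proof, which makes three simplifications.

1. The infinite basis is eliminated at the outset, by one short argument for all three levels (Section 2).
2. At level 1, we prove a fixpoint algorithm for covering correct by cutting an infinite chain of words at the letters of its first term (Section 4). No general theory of Boolean closure is needed.
3. At level 3/2, we give an algorithm with a single saturation rule and prove it correct directly (Section 5). Representing $L_0$ by an automaton and the other languages by a monoid allows a plain induction. Neither [7] nor factorization forests are needed.

Several ingredients are borrowed. The order of Section 3 appears in [2, 15]. Testing separation from $\{\varepsilon\}$ comes from [10], and our argument for level 1/2 is essentially the one given there. Zigzags come from [3], and greatest fixpoints on tuples of states from [12]. Lemma 6 is a form of the Pin–Weil inequality [6]. Saturation around idempotent sets is used in [7, 8, 10]. The greedy factorization in Lemma 8 is Hébrard's arch factorization [4].

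We use two classical results.

* **Higman's lemma** [5]. In every infinite sequence of words over a finite alphabet, some word is a subsequence of a later one.
* **Ramsey's theorem for triangles** [14]. For every $\gamma$ there is an $r$ such that every colouring of the edges of the complete graph on $r+1$ vertices with $\gamma$ colours has a monochromatic triangle.

## 2. Reduction to one finite group

For a morphism $\beta$ from $A^*$ onto a finite group, let $\mathcal C_\beta$ be the group basis of all languages recognized by $\beta$. Sections 3–5 prove the following.

**Theorem 2.** *For each $\ell\in\{1/2,1,3/2\}$ there is an algorithm that receives an instance and may ask questions of the form "does $R$ meet $N$?". Here $R$ is a regular language that it constructs, and $N$ is an unknown language. The algorithm has two properties.*

1. *It halts whatever answers it receives.*
2. *Let $\beta$ be any morphism from $A^*$ onto a finite group. If the answers received are correct for $N=\beta^{-1}(1)$, then the output correctly says whether the instance is coverable at level $\ell$ over $\mathcal C_\beta$.*

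**Proof of Theorem 1.** Any finitely many languages of $\mathcal C$ are recognized by one morphism $\beta$ onto a finite group with $\mathcal C_\beta\subseteq\mathcal C$. Indeed, take the product of their syntactic morphisms. Its image is a submonoid of a finite group, hence a group. Each of its fibres is a Boolean combination of the finitely many two-sided quotients of the given languages, and so belongs to $\mathcal C$.

Run the algorithm of Theorem 2. Answer "yes" to the question about $R$ exactly when $\{\varepsilon\}$ is not $\mathcal C$-separable from $R$. These answers are computable by hypothesis. We show that the output is correct for $\mathcal C$.

For each of the finitely many answers "no", fix $H_R\in\mathcal C$ containing $\varepsilon$ and disjoint from $R$. Call $\beta$ *suitable* if $\mathcal C_\beta\subseteq\mathcal C$ and $\beta$ recognizes all the $H_R$.

For a suitable $\beta$, all answers are correct for $N=\beta^{-1}(1)$. If the answer was "no", then $N\subseteq H_R$, so $N$ avoids $R$. If it was "yes", then $N$ meets $R$ because $\varepsilon\in N\in\mathcal C$. The output of this one run is therefore correct for $\mathcal C_\beta$, for *every* suitable $\beta$.

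Finally, an instance is coverable at level $\ell$ over $\mathcal C$ if and only if it is coverable at level $\ell$ over $\mathcal C_\beta$ for some suitable $\beta$. One direction follows from $\mathcal C_\beta\subseteq\mathcal C$. For the other, a cover is built from finitely many languages of $\mathcal C$, and we choose $\beta$ to recognize these together with the $H_R$. ∎

**From now on, fix $\beta:A^*\to G$ onto a finite group and put $N=\beta^{-1}(1)$. All levels are taken over $\mathcal C_\beta$.**

## 3. The insertion order and level 1/2

For a word $u=a_1\cdots a_n$ with letters $a_i$, write
$$u\le w\quad\text{if}\quad w\in Na_1N\cdots a_nN .$$
In particular, $\varepsilon\le w$ means $w\in N$. We write ${\uparrow}L$ and ${\downarrow}L$ for upward and downward closures. Upward closed sets are *upsets*, and downward closed sets are *downsets*.

The *annotation* of $u$ is the following word over $G\times A$:
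$$\hat u=(g_0,a_1)\cdots(g_{n-1},a_n),\qquad\text{where } g_i=\beta(a_1\cdots a_i).$$

**Lemma 3.**

* (a) *We have $u\le w$ if and only if $\beta(u)=\beta(w)$ and $\hat u$ is a subsequence of $\hat w$. In particular, $\le$ is a partial order.*
* (b) *If $u\le v$ and $u'\le v'$, then $uu'\le vv'$. If $uau'\le w$ with $a\in A$, then $w=vav'$ for some $v\ge u$ and $v'\ge u'$.*
* (c) *Every upset is ${\uparrow}U$ for a finite set $U$. Every decreasing sequence of downsets is eventually constant.*
* (d) *Level 1/2 consists exactly of the upsets.*
* (e) *From an automaton for $R$, one can compute an automaton for ${\downarrow}R$ using questions about $N$.*

*Proof.* (a) Let $u=a_1\cdots a_n$ and $w=x_0a_1x_1\cdots a_nx_n$. By cancellation in $G$, all the $x_i$ lie in $N$ if and only if $\beta(x_0a_1\cdots a_ix_i)=\beta(a_1\cdots a_i)$ for $0\le i\le n$.

(b) This follows from the definition and $NN=N$.

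(c) By (a), Higman's lemma and the finiteness of $G$, every infinite sequence of words has terms $w_i\le w_j$ with $i<j$. Both assertions are standard reformulations of this property.

(d) Languages of $\mathcal C_\beta$ are upsets by (a). Upsets are closed under union and, by (b), under marked concatenation. Conversely, by (c), every upset is a finite union of languages $Na_1N\cdots a_nN$.

(e) Add an ε-transition from $p$ to $q$ whenever the set of labels of paths from $p$ to $q$ meets $N$. The new automaton accepts exactly the words obtained from words of $R$ by deleting factors that lie in $N$. ∎

**Proof of Theorem 2 at level 1/2.** The instance is coverable if and only if
$$L_0\cap{\downarrow}L_1\cap\dots\cap{\downarrow}L_k=\emptyset .$$
Indeed, if the intersection is empty, the upsets $A^*\setminus{\downarrow}L_i$ for $i\ge1$ form a separating cover. If it contains $w$, then every upset containing $w$ meets all the $L_i$. The condition can be tested by Lemma 3(e). ∎

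## 4. Level 1

In this section $i$ ranges over $0,\dots,k$. A *zigzag* for $L_0,\dots,L_k$ is an infinite sequence $w_0\le w_1\le\cdots$ such that, for each $i$, we have $w_n\in L_i$ for infinitely many $n$.

Suppose a nonempty language $D$ satisfies
$$D\subseteq{\downarrow}(D\cap L_i)\quad\text{for all } i. \tag{1}$$
Then there is a zigzag: start in $D$ and repeatedly move up into $D\cap L_i$, cycling through the indices $i$.

**Lemma 4.** *The instance is not coverable at level 1 if and only if it has a zigzag.*

*Proof.* Along a zigzag, membership in an upset is eventually constant. Hence so is membership in any language of level 1. In a cover of $L_0$ at level 1, some member contains $w_n$ for infinitely many $n$. It then contains $w_n$ for all large $n$, so it meets every $L_i$.

Conversely, define a decreasing sequence of downsets by
$$D_0=A^*,\qquad D_{n+1}=\bigcap_i{\downarrow}(D_n\cap L_i).$$
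By Lemma 3(c), $D_{m+1}=D_m$ for some $m$. If $D_m\neq\emptyset$, it satisfies (1), so there is a zigzag. Otherwise, the level 1 languages
$$K_{n,i}=D_n\setminus{\downarrow}(D_n\cap L_i)\qquad(n<m)$$
cover $A^*$. Since $K_{n,i}$ avoids $L_i$, those with $i\ge1$ form a separating cover of $L_0$. ∎

**The algorithm.** Take an automaton without ε-transitions, with state set $Q$, in which each $L_i$ is the set of labels of paths from some $I_i\subseteq Q$ to some $F_i\subseteq Q$. Let $L(p,q)$ be the set of labels of paths from $p$ to $q$.

The product of $k+1$ copies of this automaton has states $\mathbf p=(p_0,\dots,p_k)$. Its initial states are $\prod_i I_i$ and its final states are $\prod_i F_i$. For a set $S$ of pairs of such tuples, let $\mathcal P_S$ be the product automaton with an added ε-transition $\mathbf p\to\mathbf q$ for each $(\mathbf p,\mathbf q)\in S$. Let $P_S(\mathbf p,\mathbf q)$ be the set of labels of its paths from $\mathbf p$ to $\mathbf q$. Call $S$ *stable* if every $(\mathbf p,\mathbf q)\in S$ satisfies
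$$P_S(\mathbf p,\mathbf q)\cap L(p_i,q_i)\ \text{ meets } N\quad\text{for all } i. \tag{2}$$

Start with the set of all pairs. Repeatedly delete a pair that violates (2) for the current set, until none does. This halts whatever the answers are. With correct answers, the final set $S$ is stable. It also contains every stable set, because (2) is monotone in $S$.

Output "not coverable" exactly when $\mathcal P_S$ accepts some word. Lemma 4 and the next lemma prove Theorem 2 at level 1.

**Lemma 5.** *The automaton $\mathcal P_S$ accepts some word if and only if the instance has a zigzag.*

*Proof.* For the forward direction, we show that the language $D$ accepted by $\mathcal P_S$ satisfies (1). Take an accepting path with label $u$, and fix $i$. By (2), we may replace each of its ε-transitions $\mathbf p\to\mathbf q$ by a path of $\mathcal P_S$ from $\mathbf p$ to $\mathbf q$ with label in $L(p_i,q_i)\cap N$. The new label $w$ lies in $D$, and $u\le w$. The $i$-th coordinates of the original path show that $w\in L_i$.

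For the converse, call a zigzag for $L(p_0,q_0),\dots,L(p_k,q_k)$ a *$(\mathbf p,\mathbf q)$-zigzag*. Let $Z$ be the set of pairs $(\mathbf p,\mathbf q)$ that have such a zigzag starting with $\varepsilon$.

*Claim: every term of a $(\mathbf p,\mathbf q)$-zigzag lies in $P_Z(\mathbf p,\mathbf q)$.*

A tail of a zigzag is a zigzag, so it suffices to treat the first term $w_0=a_1\cdots a_m$. By Lemma 3(b) and induction on $n$, we can write
$$w_n=x_{n,0}\,a_1\,x_{n,1}\cdots a_m\,x_{n,m},\qquad\text{with } \varepsilon=x_{0,j}\le x_{1,j}\le\cdots\ \text{ for each } j.$$
For each $i$, there are infinitely many $n$ such that $w_n$ labels a path from $p_i$ to $q_i$. By the pigeonhole principle, there are states $r^j_i,s^j_i$ $(0\le j\le m)$ such that, for infinitely many of these $n$, the path reads every $x_{n,j}$ from $r^j_i$ to $s^j_i$. Thus $(x_{n,j})_n$ is an $(\mathbf r^j,\mathbf s^j)$-zigzag starting with $\varepsilon$. Hence
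$$\mathbf p=\mathbf r^0\xrightarrow{\varepsilon}\mathbf s^0\xrightarrow{a_1}\mathbf r^1\xrightarrow{\varepsilon}\cdots\xrightarrow{a_m}\mathbf r^m\xrightarrow{\varepsilon}\mathbf s^m=\mathbf q$$
is a path of $\mathcal P_Z$. This proves the claim.

All terms of a zigzag starting with $\varepsilon$ lie in $N$. The claim therefore shows that $Z$ is stable, so $Z\subseteq S$. By the pigeonhole principle, a zigzag for the instance is a $(\mathbf p,\mathbf q)$-zigzag for some initial $\mathbf p$ and final $\mathbf q$. By the claim, $\mathcal P_S$ accepts its terms. ∎

## 5. Level 3/2

### 5.1 The algorithm

Let $\mathcal A$ be an automaton for $L_0$ without ε-transitions, with state set $Q$. Let $\alpha:A^*\to M$ be a morphism to a finite monoid that recognizes $L_1,\dots,L_k$. The subsets of $M$ form a monoid $2^M$ under setwise product, and $\alpha(KK')=\alpha(K)\alpha(K')$. For $i\ge1$, a language $K$ meets $L_i$ if and only if $\alpha(K)$ meets $\alpha(L_i)$.

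Give each transition of $\mathcal A$ with label $a$ the *weight* $\{\alpha(a)\}$. For $S\subseteq Q\times2^M$, let $\mathcal A_S$ be $\mathcal A$ with an added ε-transition from $p$ to $p$ of weight $X$ for each $(p,X)\in S$. The weight of a path is the product of the weights of its transitions. A *loop at $p$* is any path from $p$ to $p$.

Let $L_S(p,X,q)$ be the set of labels of paths of $\mathcal A_S$ from $p$ to $q$ with weight $X$. It is accepted by an automaton with states $Q\times2^M$. For an idempotent $E=EE$ of $2^M$, put
$$D_S(p,E)=N\cap{\downarrow}L_S(p,E,p).$$
This is a downset. Its image under $\alpha$ can be computed using Lemma 3(e): for each $s\in M$, ask whether $\alpha^{-1}(s)\cap{\downarrow}L_S(p,E,p)$ meets $N$.

Start with $S=\emptyset$ and apply the following rule as long as it produces a new pair.

> **Rule.** If $E$ is idempotent and $D_S(p,E)\neq\emptyset$, add $\bigl(p,\ E\,\alpha(D_S(p,E))\,E\bigr)$ to $S$.

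This halts whatever the answers are, since $S$ only grows. From now on, $S$ denotes the final set. Output "not coverable" exactly when
$$\mathcal A_S\text{ has an accepting path whose weight meets each of }\alpha(L_1),\dots,\alpha(L_k). \tag{3}$$

### 5.2 If (3) holds, the instance is not coverable

**Lemma 6.** *Let $K$ be a language of level 3/2. For all sufficiently large $n$, the following holds for all $w\in N$, $v\in{\downarrow}(w^*)$ and $x,y\in A^*$:*
$$xw^ny\in K\ \Longrightarrow\ xw^nvw^ny\in K. \tag{4}$$

*Proof.* The set ${\downarrow}(w^*)$ is a submonoid of $N$ containing $w$. If $n$ works for $K$, so does $n+1$: replace $v$ by $wv$ and $y$ by $wy$. The property is preserved by finite unions and intersections. It therefore suffices to treat upsets, downsets and marked concatenations.

For an upset, (4) holds because $vw^n\in N$.

For a downset $K$, write $A^*\setminus K={\uparrow}U$ with $U$ finite. Let $n$ bound the lengths of the words of $U$. If $xw^nvw^ny\notin K$, then some $u\in U$ satisfies $u\le xw^nvw^ny\le xw^my$ for some $m\ge n$. In the embedding of $u$ into $xw^my$, at least $m-n$ copies of $w$ contain no letter of $u$. These copies lie inside inserted factors, which remain in $N$ when the copies are erased. Erasing $m-n$ of them gives $u\le xw^ny$, so $xw^ny\notin K$.

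Finally, suppose $n$ works for $K$ and $K'$. We show that $2n$ works for $KaK'$. Let $xw^{2n}y=zaz'$ with $z\in K$ and $z'\in K'$. Either $z$ begins with $xw^n$, or $z'$ ends with $w^ny$. In the first case, apply (4) to $z$ with $w^nv$ in place of $v$. In the second, apply it to $z'$ with $vw^n$ in place of $v$. Both give $xw^{2n}vw^{2n}y\in KaK'$. ∎

Let $\mathbf K$ be any cover of $L_0$ at level 3/2. Choose $n\ge1$ so that (4) holds for all its members. Write $w\preceq w'$ if $xwy\in K$ implies $xw'y\in K$ for all $x,y\in A^*$ and $K\in\mathbf K$. This is a preorder compatible with concatenation. Put
$$\langle w\rangle=\{\alpha(w') : w\preceq w'\}.$$
Then $\alpha(w)\in\langle w\rangle$ and $\langle w\rangle\langle w'\rangle\subseteq\langle ww'\rangle$. Moreover, $w\preceq w'$ implies $\langle w'\rangle\subseteq\langle w\rangle$.

Consider a path of $\mathcal A_S$ from $p$ to $q$ with label $u$ and weight $X$. A word $w$ *realizes* this path if
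$$w\text{ labels a path of }\mathcal A\text{ from }p\text{ to }q,\qquad u\le w,\qquad X\subseteq\langle w\rangle .$$

*Claim: every path of $\mathcal A_S$ is realized by some word.*

Empty paths and transitions of $\mathcal A$ are realized by their labels, and realizing words can be concatenated. We may therefore use induction on the applications of the rule. Suppose that all paths of $\mathcal A_T$ are realized and that the rule adds $(p,E\alpha(D)E)$ to $T$, where $D=D_T(p,E)$. We must realize the new transition.

Choose a finite nonempty $V\subseteq D$ with $\alpha(V)=\alpha(D)$. Each $v\in V$ lies below the label of a loop of $\mathcal A_T$ at $p$ with weight $E$. That label is in $N$, because $v$ is. Concatenating these loops gives a loop of weight $E$ whose label is in $N$ and above every $v\in V$.

Let $w$ realize this loop. Then $w\in N$, $E\subseteq\langle w\rangle$, and $v\le w$ for all $v\in V$. By (4), $w^n\preceq w^nvw^n$, so
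$$E\alpha(v)E=E^n\alpha(v)E^n\subseteq\langle w^nvw^n\rangle\subseteq\langle w^n\rangle\qquad\text{for all }v\in V.$$
Also, $w^n$ labels a loop of $\mathcal A$ at $p$, and $\varepsilon\le w^n$. Hence $w^n$ realizes the new transition, which proves the claim.

Now let $w$ realize a path as in (3), of weight $X$. Then $w\in L_0$, so some $K\in\mathbf K$ contains $w$. We get $X\subseteq\langle w\rangle\subseteq\alpha(K)$. Thus $K$ meets all of $L_1,\dots,L_k$, and $\mathbf K$ is not separating.

### 5.3 If (3) fails, the instance is coverable

An *atom* is one of the finitely many languages $\{a\}$, for $a\in A$, and $D_S(p,E)$.

Every product of atoms has level 3/2. Indeed, the empty product $\{\varepsilon\}$ is a downset. If $K$ has level 3/2, so does $K\{a\}=Ka\{\varepsilon\}$. For a downset $D$, the product $KD$ is the union of the languages $Ka(a^{-1}D)$, together with $K$ if $\varepsilon\in D$. Each $a^{-1}D$ is a downset by Lemma 3(b), so $KD$ has level 3/2.

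Let $\pi$ be a path of $\mathcal A$ from $p$ to $q$ with label $w$. A product of atoms $K$ *fits* $\pi$ if
$$w\in K\qquad\text{and}\qquad w\in{\downarrow}L_S(p,\alpha(K),q).$$
The empty product fits empty paths, and $\{a\}$ fits transitions labelled $a$. If $K$ and $K'$ fit consecutive paths $\pi$ and $\pi'$, then $KK'$ fits $\pi\pi'$. So every path is fitted by some product. We will show that a bounded number of atoms always suffices.

The *content* $c(w)\subseteq G\times A$ is the set of letters of $\hat w$. Let $G$ act on $G\times A$ by $g\cdot(h,a)=(gh,a)$. By the definition of annotations, if $xy$ is a prefix of $w$, then
$$\beta(x)\cdot c(y)\subseteq c(w),\qquad\text{with equality when }|c(y)|=|c(w)|. \tag{5}$$

The next lemma uses the rule to replace a whole loop by one atom.

**Lemma 7.** *Let $\pi,\sigma,\pi'$ be loops of $\mathcal A$ at $p$ with labels $y,z,y'\in N$, where $c(z)\subseteq c(y)$. Suppose that $K$ fits $\pi$, that $K'$ fits $\pi'$, and that $\alpha(K)=\alpha(K')=E$ is idempotent. Then $K\,D_S(p,E)\,K'$ fits $\pi\sigma\pi'$.*

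*Proof.* Put $D=D_S(p,E)$ and $m=|z|+1$. Since $y\in N$, the annotation of $y^m$ is $\hat y^{\,m}$. This word has $\hat z$ as a subsequence, so $z\le y^m$ by Lemma 3(a).

Choose $u,u'\in L_S(p,E,p)$ with $y\le u$ and $y'\le u'$. Then $z\le u^m\in L_S(p,E,p)$. Hence $z\in D$ and $yzy'\in KDK'$.

Moreover, $yzy'\le u^{m+1}u'$, and this word labels a loop at $p$ of weight $E$. Append the ε-transition of weight $E\alpha(D)E$ supplied by the rule. The label is unchanged, and the weight becomes $E\alpha(D)E=\alpha(KDK')$. ∎

**Lemma 8.** *There is a number $b$ such that every path of $\mathcal A$ is fitted by a product of at most $b$ atoms.*

*Proof.* By induction on $d$, we find a bound $b_d$ for paths whose labels have content of size at most $d$. Then $b=b_{|G||A|}$ works. Take $b_0=0$. For $d\ge1$, let $\pi$ be a path with label $w$ and $|c(w)|=d$.

*Step 1: cut the path into arches.* Repeatedly cut off the shortest prefix of the remaining path whose label has content of size $d$. Call these pieces *arches*. The final remainder has smaller content, and so does each arch without its last transition.

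Each arch, and the remainder, is therefore fitted by a product of at most $b_{d-1}+1$ atoms. Fix these products. To a sequence of consecutive pieces, assign the concatenation of their products.

*Step 2: find short idempotent loops.* The *configuration* at a point of $\pi$ is the pair $(p,g)$, where $p$ is the current state and $g$ is the $\beta$-image of the word read so far. The *colour* of a nonempty sequence of consecutive arches is its initial configuration together with the $\alpha$-image of its product. There are at most $\gamma=|Q|\,|G|\,2^{|M|}$ colours.

Call such a sequence a *block* if its initial and final configurations agree and the $\alpha$-image of its product is idempotent. Apply Ramsey's theorem to the endpoints of the arches. It gives $r$, depending only on $\gamma$, such that any $r$ consecutive arches contain adjacent sequences $\tau,\tau'$ for which $\tau$, $\tau'$ and $\tau\tau'$ have the same colour. Then $\tau$ is a block.

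Choose a block among the first $r$ arches, then one among the $r$ arches following that block, and so on, until fewer than $r$ arches remain. This gives
$$\pi=\sigma_0\pi_1\sigma_1\cdots\pi_t\sigma_t\qquad(t\ge0),$$
where the $\pi_j$ are blocks. The product assigned to each $\pi_j$ or $\sigma_j$ has at most $B=r(b_{d-1}+1)$ atoms.

*Step 3: jump between blocks of the same colour.* Suppose $\pi_i$ and $\pi_j$ have the same colour, with $i<j$. Let $\sigma$ be the path between them. The paths $\pi_i,\sigma,\pi_j$ all begin and end in one configuration $(p,g)$. They are thus loops at $p$ with labels $y,z,y'\in N$.

Since $\pi_i$ contains an arch, $|c(y)|=d$. By (5),
$$g\cdot c(z)\subseteq c(w)=g\cdot c(y),$$
so $c(z)\subseteq c(y)$. By Lemma 7, the stretch from $\pi_i$ to $\pi_j$ inclusive is fitted by a product of at most $2B+1$ atoms. This bound also holds when $i=j$.

Start with $i=1$. Let $j$ be the last index such that $\pi_j$ has the colour of $\pi_i$. Take the stretch from $\pi_i$ to $\pi_j$, and continue with $i=j+1$ until no block remains. No colour is used twice. So $\pi$ is a concatenation of at most $\gamma$ stretches and at most $\gamma+1$ of the paths $\sigma_j$. We may take $b_d=(2\gamma+1)(2B+1)$. ∎

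Let $\mathbf K$ be the set of products of at most $b$ atoms that fit some accepting path of $\mathcal A$. It is a finite family of level 3/2 languages, and it covers $L_0$ by Lemma 8.

For each $K\in\mathbf K$, the definition of fitting shows that $\alpha(K)$ is the weight of an accepting path of $\mathcal A_S$. If (3) fails, this weight avoids some $\alpha(L_i)$ with $i\ge1$, so $K$ avoids $L_i$. Hence $\mathbf K$ is separating.

This proves Theorem 2 at level 3/2 and completes the proof of Theorem 1. ∎
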